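# Repeated and continuous quantum interactions: the exact order of convergence

Claude

*Autonomous unpublished manuscript*

### Abstract

Attal and Pautrat showed that repeated interactions of duration $h$ between a small system and a chain of atoms converge, on fixed vectors, to the solution of a quantum Langevin equation. We prove that the convergence holds in operator norm on the states with a bounded number of excited atoms, for arbitrary bounded coefficients and in any dimension. We determine its order by matching upper and lower bounds, so that their three time scales are necessary as well as sufficient. For the usual Hamiltonians, the error up to time $T$ on states with at most $m$ excitations is $O(\sqrt{h(m+T)})$. Outside explicit degenerate cases, this is optimal in all three parameters for finite dimensional models. We also compute the leading term of the error, characterize the finite dimensional equations which are norm limits on the whole chain, and prove a precise form of the Attal–Pautrat conjecture on typical Hamiltonians.

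## Contents

I. **Introduction**

II. **Discrete evolutions on the chain**
- II.1 Repeated interactions and their rescaled coefficients
- II.2 Comparison of two discrete evolutions

III. **The chain inside the field**
- III.1 Structure of the embedding
- III.2 Quantum Langevin equations
- III.3 One time step of a Langevin evolution

IV. **Convergence theorems**
- IV.1 Norm convergence to quantum Langevin equations
- IV.2 Unitary interactions: many excitations and long times
- IV.3 Optimality
- IV.4 Typical Hamiltonians
- IV.5 Three examples

## I. Introduction

Discrete approximations of the quantum stochastic differential equations of [HP1] have been studied since the 1980s ([L-P], [Hol], [Gou]). Attal and Pautrat [A-P] gave them a Hamiltonian meaning. A small system meets the atoms of a chain in turn, each for a time $h$, and the chain is embedded in a Fock space. Their main result ([A-P], Theorem 13) assumes that the coefficients of one interaction converge on the three scales $h$, $\sqrt h$ and $1$, in a Hilbert–Schmidt type norm, and that the limit equation has a bounded solution $U_t$. It concludes that the matrix elements of the discrete evolution $u_{[t/h]}$ between coherent vectors converge to those of $U_t$. In the unitary case, strong convergence follows.

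This theorem has been extended several times. Belton [Bel] obtained strong convergence on coherent vectors in an operator space setting. Belton, Gnacik and Lindsay [BGL] gave a short proof, free of Hilbert–Schmidt conditions. Bouten and van Handel [BvH] found a necessary and sufficient condition of Trotter–Kato type for strong convergence of unitary evolutions. It allows unbounded coefficients and has recently been extended to networks [B-G]. These statements are qualitative, and the state of the field is fixed before $h$ tends to $0$.

The quantitative results we know of are of two kinds. For flows, the proof of Sahu [Sah] contains upper estimates of order $\sqrt h$ on coherent vectors with smooth test functions, with constants depending on their derivatives. There are also error bounds for the reduced dynamics, the field being initially in the vacuum and finally traced out (see for example [TYM]).

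Here we estimate the distance between the two full evolutions in operator norm. Let $\Delta_h(T,m)$ be the largest value of $\|(U_{nh}-u_n)\psi\|$ for $nh\le T$ and for unit vectors $\psi$ in which at most $m$ atoms are excited. Let $\delta$ be the norm distance between the rescaled coefficients of the interaction and those of the equation. Our main theorem says that, for fixed $T$ and $m\ge1$, one of these two quantities tends to $0$ if and only if the other does, and that then
$$\Delta_h(T,m)+h\ \asymp\ \delta+\|B\|\sqrt h+h .$$
The sign $\asymp$ means that the ratio stays between two positive constants. Neither unitarity nor boundedness of $U_t$ is assumed. The operator $B$ is explicit: it is the amplitude for two quanta to leave during one time step, an event which a single atom cannot record. For one noise channel, with emission coefficient $W$ and scattering operator $S$, it is $B=(W^2,\ WS+SW)$.

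In the unitary case we also follow the dependence on $m$ and $T$. For the Hamiltonians of [A-P], when the atomic ground state is invariant under the free atomic dynamics, we get
$$\Delta_h(T,m)\le c\sqrt{h(m+T)}\qquad\text{for all } m,\ T .$$
The Langevin equation is thus valid uniformly over all states with $o(1/h)$ excitations and over times $o(1/h)$. In finite dimension, and outside degenerate cases, no interaction does better. One degenerate case is remarkable. A finite dimensional one-channel unitary equation is an operator norm limit on the *whole* chain if and only if $WS+SW=0$.

Several ideas are borrowed. The scaling matrix comes from [L-P], and our use of the cocycle property is close to the semigroup method of [BGL]. The separation of weak and strong local errors follows Milstein's theorem for classical stochastic equations [Mil]. Theorems 10 and 11 are quantum relatives of results of Kurtz and Protter [K-P] and of Clark and Cameron [C-C]. Apart from one example, our coefficients are bounded; the qualitative results of [BvH] for unbounded coefficients are not superseded.

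Section II introduces the discrete evolutions (II.1) and an inequality comparing two of them (II.2).

In section III we recall the embedding of the chain (III.1) and the facts we need on Langevin equations (III.2). We then expand the Langevin evolution over one time step (III.3).

Section IV contains the main theorem (IV.1), its refinements for unitary interactions (IV.2) and their optimality (IV.3). In IV.4 we turn to Hamiltonians and to the conjecture of [A-P], section IV.2. Examples are given in IV.5.

## II. Discrete evolutions on the chain

### II.1 Repeated interactions and their rescaled coefficients

Let $\mathcal H_0$ be the state space of the small system and $\mathcal H=\mathbb C\Omega\oplus\mathcal H'$ that of one atom. Both are separable, and $(X^i)_{i\in\Lambda}$ is an orthonormal basis of $\mathcal H'$. Let $p$ and $q$ be the projections onto $\mathbb C\Omega$ and $\mathcal H'$. An operator $A$ on $\mathcal H_0\otimes\mathcal H=\mathcal H_0\oplus(\mathcal H_0\otimes\mathcal H')$ has four blocks
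$$A_{00}=pAp,\qquad A_{01}=pAq,\qquad A_{10}=qAp,\qquad A_{11}=qAq .$$

The chain is $T\Phi=\bigotimes_{\mathbb N^*}\mathcal H$, stabilized by $\Omega$. We write $A_k$ for the copy of $A$ acting on $\mathcal H_0$ and the $k$-th atom. A bounded operator $\mathbb L$ on $\mathcal H_0\otimes\mathcal H$ generates the evolution
$$u_n=\mathbb L_n\cdots\mathbb L_1,\qquad u_0=I .$$
Put $N_n=q_1+\dots+q_n$ and $N=\sum_k q_k$. Let $\mathcal E_m\subset\mathcal H_0\otimes T\Phi$ be the spectral subspace $\{N\le m\}$.

Throughout, $0<h\le1$. Put $\Sigma=\sqrt h\,p+q$ and
$$L(h)=\Sigma^{-1}(\mathbb L-I)\Sigma^{-1}=\begin{pmatrix}(\mathbb L_{00}-I)/h&\mathbb L_{01}/\sqrt h\\ \mathbb L_{10}/\sqrt h&\mathbb L_{11}-I\end{pmatrix}.$$
This matrix carries the three time scales. They are tied to the number of excitations by the inequality
$$\sum_{k\le n}\|\Sigma_k\psi\|^2\le\|(N_n+nh)^{1/2}\psi\|^2,\tag{1}$$
which holds because $\Sigma_k^2\le q_k+h$.

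### II.2 Comparison of two discrete evolutions

**Proposition 1.** – *Let $\mathbb L$ and $\mathbb M$ have norm at most $\kappa$, with $\kappa\ge1$, and let $(u_n)$, $(v_n)$ be their evolutions. Then, for all $\phi,\psi$,*
$$|\langle\phi,(u_n-v_n)\psi\rangle|\le\kappa^n\,\|\Sigma^{-1}(\mathbb L-\mathbb M)\Sigma^{-1}\|\ \|(N_n+nh)^{1/2}\phi\|\ \|(N_n+nh)^{1/2}\psi\| .$$

**Proof**

Write $\mathbb L-\mathbb M=\Sigma Y\Sigma$. Since $\Sigma_k$ commutes with every interaction other than the $k$-th,
$$u_n-v_n=\sum_{k\le n}\Sigma_k\,\mathbb L_n\cdots\mathbb L_{k+1}\,Y_k\,\mathbb M_{k-1}\cdots\mathbb M_1\,\Sigma_k .$$
The matrix element is therefore at most $\kappa^n\|Y\|\sum_k\|\Sigma_k\phi\|\,\|\Sigma_k\psi\|$. Apply the Cauchy–Schwarz inequality and (1). ∎

## III. The chain inside the field

### III.1 Structure of the embedding

Let $\Phi$ be the symmetric Fock space over $L^2(\mathbb R^+;\mathcal H')$. An element of $\mathcal H_0\otimes\Phi$ is a square summable sequence, indexed by $r\ge0$, of $L^2$ functions
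$$\Psi(s_1,\dots,s_r)\in\mathcal H_0\otimes\mathcal H'^{\otimes r},\qquad s_1<\dots<s_r .$$
The coherent vector $\varepsilon(f)$ has components $f(s_1)\otimes\dots\otimes f(s_r)$, and the vacuum is again denoted by $\Omega$.

We have $\Phi=\bigotimes_k\Phi_k$, where the *cell* $\Phi_k$ is the Fock space of the interval $I_k=[(k-1)h,kh)$. We identify the $k$-th atom with a subspace of $\Phi_k$ by
$$\Omega\mapsto\Omega,\qquad x\mapsto h^{-1/2}\,x\,\mathbf 1_{I_k}\quad(x\in\mathcal H').$$
Then $T\Phi$ becomes a subspace of $\Phi$. The projection $P$ onto it tends strongly to $I$ as $h\to0$ ([At], [Sah]).

Let $N(t)$ be the number of particles in $[0,t]$. The operator $N(nh)$ and the total number operator commute with $P$ and restrict to $N_n$ and $N$. We keep the names $N_n$ and $N$ for them.

### III.2 Quantum Langevin equations

Fix a bounded operator
$$L=\begin{pmatrix}G&M\\ W&S-I\end{pmatrix}$$
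on $\mathcal H_0\otimes\mathcal H$. In the notation of [A-P], the associated equation is
$$dU_t=\sum_{i,j}L^i_j\,U_t\,da^i_j(t),\qquad U_0=I.\tag{2}$$
The blocks $G$, $M$, $W$ and $S-I$ are the coefficients of the time, annihilation, creation and exchange terms. Unless stated otherwise, $c$ denotes a constant which may change from line to line and depends only on an upper bound for $\|L\|$. The same applies to the constants in $O(\cdot)$.

We use the following known result ([HP1], [L-W]; see [BGL], section 1, whose equation is the time reversal of ours).

**Theorem 2.** – *Equation (2) has an adapted solution on the span of the vectors $a\otimes\varepsilon(f)$, $f$ a step function. It is unique among those whose matrix elements between coherent vectors are locally bounded in $\mathcal B(\mathcal H_0)$.*

*If $L+L^*+L^*qL\le2\beta p$, then $\|U_t\|\le e^{\beta t}$ and $U$ is a cocycle. In particular $U_{nh}=U^{(n)}\cdots U^{(1)}$, where $U^{(k)}$ is the copy of $U_h$ acting on $\mathcal H_0\otimes\Phi_k$.*

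*The solution is unitary if and only if $S$ is unitary, $M=-W^*S$ and $G+G^*=-W^*W$.*

We also need the usual explicit form of the solution. For $x\in\mathcal H'$ put
$$G[x]a=Ga+M(a\otimes x),\qquad W[x]a=Wa+S(a\otimes x).$$
Let $\Gamma(t,s)$ be the propagator generated by $G[f(t)]$. The vector $U_t(a\otimes\varepsilon(f\mathbf 1_{[0,t]}))$ has components
$$\Gamma(t,s_r)\,W[f(s_r)]\,\Gamma(s_r,s_{r-1})\cdots W[f(s_1)]\,\Gamma(s_1,0)\,a,\qquad s_1<\dots<s_r\le t.\tag{3}$$
Each operator acts on $\mathcal H_0$, and each $W[\cdot]$ appends a factor $\mathcal H'$. Indeed, pairing (3) with $\varepsilon(g)$ gives the Dyson series for the generator $G[f(t)]+g(t)^*W[f(t)]$, and this ordinary differential equation is the weak form of (2).

In general $U_t$ is unbounded, but a weight repairs this. Put $\rho=4(\|S\|+1)$.

**Lemma 3.** – *The process $\widetilde U_t=2^{N(t)}U_t\,\rho^{-N(t)}$ solves (2) for the matrix $\widetilde L$ obtained by replacing $(G,M,W,S)$ with $(G,\,M/\rho,\,2W,\,2S/\rho)$. It is a cocycle and $\|\widetilde U_t\|\le e^{ct}$.*

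**Proof**

The right-hand weight changes $f$ into $f/\rho$ on $[0,t]$, and the left-hand one multiplies (3) by $2^r$. This gives the first claim. The lower right block of $\widetilde L+\widetilde L^*+\widetilde L^*q\widetilde L$ is $4S^*S/\rho^2-I\le-\frac34I$, and the other blocks have norm at most $c$. Hence this operator is at most $cp$, and Theorem 2 applies. ∎

We extend $U_t$ to the domain of $\rho^{N(t)}$ by $U_t=2^{-N(t)}\widetilde U_t\,\rho^{N(t)}$. This agrees with the bounded extension when there is one. Since $N_n\le n$ on the chain, $U_{nh}$ is bounded on $\mathcal H_0\otimes T\Phi$.

### III.3 One time step of a Langevin evolution

Let $\mathbb V:\mathcal H_0\otimes\mathcal H\to\mathcal H_0\otimes\Phi_1$ be the restriction of $U_h$. We split it as
$$\mathbb V=C+R,\qquad C=P\mathbb V,\qquad R=(I-P)\mathbb V .$$
The weights of Lemma 3 factor over the cells. The cocycle property of $\widetilde U$ therefore gives, on $\mathcal H_0\otimes T\Phi$,
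$$U_{nh}=\mathbb V_n\cdots\mathbb V_1,\qquad w_n:=PU_{nh}=C_n\cdots C_1.\tag{4}$$
Thus the compression of the Langevin evolution to the chain is exactly a repeated interaction.

Let $W_i$ and $S_{il}$ be the components of $W$ and $S$ in the basis $(X^i)$. Define $B:\mathcal H_0\otimes\mathcal H\to\mathcal H_0\otimes\mathcal H'\otimes\mathcal H'$ by
$$\big(B(a\oplus b)\big)_{ij}=W_jW_i\,a+\sum_l\,(W_jS_{il}+S_{jl}W_i)\,b_l ,\qquad b=\sum_l b_l\otimes X^l .$$
It is a sum of products of ampliations of $W$ and $S$, so $\|B\|\le c$. Let $\iota$ be the isometry sending $y\in\mathcal H_0\otimes\mathcal H'^{\otimes2}$ to the two-particle function equal to $\sqrt2\,y/h$ on $\{s_1<s_2<h\}$.

**Proposition 4.** – *In operator norm,*
$$\Sigma^{-1}(C-I)\Sigma^{-1}=L+O(h),\qquad R\,\Sigma^{-1}=\sqrt{h/2}\ \iota B+O(h).$$
*Moreover $C_{00}=e^{hG}$.*

**Proof**

Let $\xi=a\oplus b$ be a unit vector. In the field, $\Sigma^{-1}\xi=h^{-1/2}(a\otimes\Omega+b\,\mathbf 1_{I_1})$. Put $\pi(a\oplus b)=a$ and
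$$\mathbf G(a\oplus b)=(Ga+Mb)\oplus Gb,\qquad \mathbf W(a\oplus b)=(Wa+Sb)\oplus Wb .$$
Here $\mathbf W$ takes values in $(\mathcal H_0\otimes\mathcal H)\otimes\mathcal H'$, and in $Gb$ and $Wb$ the original factor $\mathcal H'$ of $b$ is a spectator. Both operators have norm at most $c$, and $\pi\mathbf W\mathbf W=B$.

The vector $\Psi=\mathbb V\Sigma^{-1}\xi$ has components
$$\Psi(s_1,\dots,s_r)=h^{-1/2}\,\pi\,e^{(h-s_r)\mathbf G}\,\mathbf W\,e^{(s_r-s_{r-1})\mathbf G}\cdots\mathbf W\,e^{s_1\mathbf G}\,\xi .\tag{5}$$
For $b=0$, this is (3) with $f=0$. For $a=0$ and $b=a'\otimes x$, take $f=zx$ in (3) and differentiate at $z=0$, which is allowed by Lemma 3. The derivative is a sum over the place where $x$ is absorbed, either by an $M$ inside an exponential or by an $S$. This sum is the upper right corner of the product of triangular matrices in (5). Linearity and continuity give the general case.

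Formula (5) gives $C_{00}=e^{hG}$ and, uniformly in the time variables,
$$\sqrt h\,\Psi(\emptyset)=a+h(Ga+Mb)+O(h^2),$$
$$\sqrt h\,\Psi(s)=Wa+Sb+O(h),\qquad \sqrt h\,\Psi(s_1,s_2)=B\xi+O(h).$$
Now
$$\Sigma^{-1}P\Psi=h^{-1/2}\Psi(\emptyset)\oplus h^{-1/2}\int_0^h\Psi(s)\,ds .$$
Subtracting $\Sigma^{-2}\xi=h^{-1}a\oplus b$ leaves $L\xi+O(h)$. This is the first estimate.

The vector $(I-P)\Psi$ has three parts. The one-particle part is $\Psi(s)$ minus its mean, and has norm $O(h)$. The two-particle part is $\sqrt{h/2}\,\iota B\xi+O(h^{3/2})$. The rest has squared norm at most $ch^{-1}\sum_{r\ge3}(ch)^r/r!=O(h^2)$. ∎

## IV. Convergence theorems

### IV.1 Norm convergence to quantum Langevin equations

Given $\mathbb L$ and $L$, put
$$\delta=\|L(h)-L\|,\qquad \Delta_h(T,m)=\max_{nh\le T}\big\|(U_{nh}-u_n)|_{\mathcal E_m}\big\| .$$

**Theorem 5.** – *Let $L$ be bounded and $T>0$. There exist $c,h_0>0$, depending only on $T$ and $\|L\|$, such that the following holds for all $h\le h_0$ and all bounded $\mathbb L$.*

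*i) If $\delta\le1$, then for $nh\le T$ and $\psi\in\mathcal H_0\otimes T\Phi$,*
$$\|(U_{nh}-u_n)\psi\|\le c\,\big(\delta+\|B\|\sqrt h+h\big)\,\|(2\rho)^{N_n}\psi\| .$$

*ii) If $\Delta_h(T,1)\le1/10$, then*
$$\delta+\|B\|\sqrt h\le c\,\big(\Delta_h(T,1)+h\big).$$

*Consequently, for a family $\mathbb L(h)$ and any fixed $m\ge1$, we have $\Delta_h(T,m)\to0$ if and only if $\delta\to0$. In that case $\Delta_h(T,m)+h\asymp\delta+\|B\|\sqrt h+h$.*

**Remarks**

– The norm of an operator matrix $(A^i_j)$ is at most $(\sum_{i,j}\|A^i_j\|^2)^{1/2}$. Hence the hypothesis of [A-P], Theorem 13, implies $\delta\to0$.

– No regularity in time is asked of $\psi$, which may depend on $h$ in any way.

– If $B\neq0$, no interaction converges faster than $\sqrt h$. If $B=0$, every interaction with $\delta=O(h)$ converges at order $h$.

Two lemmas are needed. The first controls what escapes from the chain.

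**Lemma 6.** – *If $\|\mathbb V\|\le\kappa$, with $\kappa\ge1$, then for $\psi\in\mathcal H_0\otimes T\Phi$,*
$$\|(U_{nh}-w_n)\psi\|\le\kappa^n\,\|R\Sigma^{-1}\|\ \|(N_n+nh)^{1/2}\psi\| .$$

**Proof**

By (4),
$$U_{nh}-w_n=\sum_{k\le n}\mathbb V_n\cdots\mathbb V_{k+1}\,(R\Sigma^{-1})_k\,w_{k-1}\,\Sigma_k .$$
In the range of the $k$-th term, the first $k-1$ cells lie in their atomic subspaces and the $k$-th is orthogonal to its own. These ranges are thus mutually orthogonal, and (1) concludes. ∎

**Lemma 7.** – *If $\|Q_k-I\|\le1/5$ and $\|Q_k'-I\|\le1/5$ for $k\le n$, then $\|\sum_{k\le n}Q_kYQ'_k\|\ge\frac n2\|Y\|$ for every bounded $Y$.*

**Proof**

Each term differs from $Y$ by at most $\frac{11}{25}\|Y\|$. ∎

**Proof of Theorem 5**

Constants may depend on $T$ in this proof.

i) Put $\widetilde{\mathbb L}=(p+2q)\,\mathbb L\,(p+\rho^{-1}q)$. Its evolution is $\tilde u_n=2^{N_n}u_n\rho^{-N_n}$. Let a tilde mark all objects attached to $\widetilde{\mathbb L}$ and $\widetilde L$. Then
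$$\widetilde L(h)-\widetilde L=(p+2q)(L(h)-L)(p+\rho^{-1}q),\qquad \widetilde B=4B(p+\rho^{-1}q),$$
so that $\tilde\delta\le2\delta$ and $\|\widetilde B\|\le4\|B\|$.

As $\delta\le1$, the blocks of $\widetilde{\mathbb L}$ have norms at most $1+ch$, $c\sqrt h$, $c\sqrt h$ and $1/2$. Its norm is at most that of the symmetric $2\times2$ matrix formed by these numbers. The inequality $2c\sqrt h\,xy\le2c^2hx^2+y^2/2$ then gives $\|\widetilde{\mathbb L}\|\le1+(c+2c^2)h$. By Lemma 3, the norms of $\widetilde{\mathbb V}$ and $\widetilde C$ are at most $e^{ch}$. We may therefore use Proposition 1 and Lemma 6 with $\kappa^n\le e^{cT}$.

With $\psi'=\rho^{N_n}\psi$ we have
$$(U_{nh}-u_n)\psi=2^{-N_n}(\widetilde U_{nh}-\tilde w_n)\psi'+2^{-N_n}(\tilde w_n-\tilde u_n)\psi' .$$
By Lemma 6 and Proposition 4, the first term has norm at most
$$c\,(\|B\|\sqrt h+h)\,\|(N_n+T)^{1/2}\psi'\| .$$
For the second, Proposition 4 gives $\|\Sigma^{-1}(\widetilde{\mathbb L}-\widetilde C)\Sigma^{-1}\|\le2\delta+ch$. Apply Proposition 1 with $2^{-N_n}\phi$ in place of $\phi$, and note that $(N_n+T)^{1/2}\le\sqrt{1+T}\ 2^{N_n}$. The second term then has norm at most
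$$c\,(\delta+h)\,\|(N_n+T)^{1/2}\psi'\| .$$
Finally $\|(N_n+T)^{1/2}\psi'\|\le c\|(2\rho)^{N_n}\psi\|$, which proves i).

ii) Write $\Delta=\Delta_h(T,1)$. Choose $h_0\le\min(1,T)$ with $e^{h_0\|L\|}\le11/10$. For $h\le h_0$ put $n=[h_0/h]$, so that $h_0/2\le nh\le h_0$.

The first time step alone gives
$$\|\mathbb L_{11}-C_{11}\|\le\Delta,\qquad\|Rq\|\le\Delta .$$

Put $A=\mathbb L_{00}$ and $A'=C_{00}=e^{hG}$. Vacuum matrix elements give $\|A^k-A'^k\|\le\Delta$ for $k\le n$. All these powers are thus within $1/5$ of $I$. Lemma 7, applied to $A^n-A'^n=\sum_kA^{n-k}(A-A')A'^{k-1}$, gives
$$\|\mathbb L_{00}-C_{00}\|\le2\Delta/n\le ch\Delta .$$

The component of $(u_n-U_{nh})(a\otimes\Omega)$ in the chain in which only the $k$-th atom is excited is
$$\big(A^{n-k}\mathbb L_{10}A^{k-1}-A'^{n-k}C_{10}A'^{k-1}\big)a .$$
These components are orthogonal. By Cauchy–Schwarz, the sum over $k$ of the operators in parentheses has norm at most $\sqrt n\,\Delta$. Replacing $A'$ by $A$ changes each of them by at most $3\Delta\|C_{10}\|\le c\sqrt h\,\Delta$. Lemma 7 now yields
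$$\|\mathbb L_{10}-C_{10}\|\le2\Delta/\sqrt n+c\sqrt h\,\Delta\le c\sqrt h\,\Delta .$$

Next place $b\in\mathcal H_0\otimes\mathcal H'$ at each of the first $n$ sites in turn and add the results. This gives a vector of $\mathcal E_1$ of norm $\sqrt n\|b\|$. The vacuum component of its image under $u_n-U_{nh}$ is
$$\sum_{k\le n}\big(A^{n-k}\mathbb L_{01}A^{k-1}-A'^{n-k}C_{01}A'^{k-1}\big)b .$$
The same argument gives $\|\mathbb L_{01}-C_{01}\|\le c\sqrt h\,\Delta$.

Finally, consider the component of $(U_{nh}-u_n)(a\otimes\Omega)$ in which the $k$-th cell is orthogonal to its atomic subspace and the other cells are empty. After translation to the first cell, it is $A'^{n-k}(Rp)A'^{k-1}a$. Cauchy–Schwarz and Lemma 7 give $\|Rp\|\le2\Delta/\sqrt n\le c\sqrt h\,\Delta$.

Altogether,
$$\|\Sigma^{-1}(\mathbb L-C)\Sigma^{-1}\|+\|R\Sigma^{-1}\|\le c\Delta ,$$
and ii) follows from Proposition 4. The last assertion follows from i), ii) and $\Delta_h(T,1)\le\Delta_h(T,m)$. ∎

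The convergence in [A-P], Theorem 13, is recovered as follows.

**Corollary 8.** – *If $\delta\to0$, then for every $f\in L^2(\mathbb R^+;\mathcal H')$,*
$$\|(u_{[t/h]}P-U_t)(a\otimes\varepsilon(f))\|\to0,$$
*uniformly for $\|a\|\le1$ and $t\le T$. If $\mathbb L$ and $U$ are unitary, then $u_{[t/h]}P\to U_t$ strongly.*

**Proof**

Put $n=[t/h]$ and $\psi=a\otimes\varepsilon(f)$. Since $P$ commutes with $N$, Theorem 5 gives $(u_n-U_{nh})P\psi\to0$. Since $U_t\rho^{-N}$ is locally bounded and $P\to I$, we have $U_{nh}(P-I)\psi\to0$. By (3), the map $t\mapsto U_t(\,\cdot\otimes\varepsilon(f))$ is norm continuous for step functions $f$, hence for all $f$ by the same local bound. These three convergences have the stated uniformity. The last claim follows by density. ∎

### IV.2 Unitary interactions: many excitations and long times

In the unitary case the exponential dependence on $m$ and $T$ disappears. Put $\delta_{11}=\|\mathbb L_{11}-S\|$, which is at most $\delta$.

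**Theorem 9.** – *Let $\mathbb L$ and $U$ be unitary. With $c$ depending only on upper bounds for $\|L\|$ and $\delta$, we have, for all $n$ and all $\psi\in\mathcal H_0\otimes T\Phi$,*
$$\|(U_{nh}-u_n)\psi\|^2\le c\,(\delta+h)\,\langle\psi,(N_n+nh)\psi\rangle,\tag{6}$$
*and, for all $T$ and $m$,*
$$\Delta_h(T,m)\le\|B\|\sqrt{\frac{h(m+T)}2}+c\,(\delta+h)\sqrt{(1+T)(m+T)}+c\,(\delta_{11}+h)\,m.\tag{7}$$

**Proof**

Put $E=I-\mathbb L^*C$. Since $u_n\psi$ lies in the chain, $\langle u_n\psi,U_{nh}\psi\rangle=\langle\psi,u_n^*w_n\psi\rangle$. Also $u_{k-1}^*w_{k-1}-u_k^*w_k=u_{k-1}^*E_kw_{k-1}$. Hence
$$\|(U_{nh}-u_n)\psi\|^2=2\,\mathrm{Re}\sum_{k\le n}\langle u_{k-1}\psi,E_k\,w_{k-1}\psi\rangle.\tag{8}$$

Put $E'=\Sigma^{-1}E\Sigma^{-1}$ and $Y=\Sigma^{-1}(\mathbb L-C)\Sigma^{-1}$. Proposition 4 gives $\|Y\|\le\delta+ch$ and $\|Y_{11}\|\le\delta_{11}+ch$. From $E=\mathbb L^*(\mathbb L-C)$ we get $E'=(I+L(h)^*(q+hp))Y$. Therefore
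$$\|E'\|\le c(\delta+h),\qquad\|E_{11}\|\le c(\delta_{11}+h).$$
As $\Sigma_k$ commutes with the contractions $u_{k-1}$ and $w_{k-1}$, the $k$-th bracket in (8) is at most $\|E'\|\,\|\Sigma_k\psi\|^2$ in modulus. With (1), this proves (6).

Now let $\psi\in\mathcal E_m$ with $\|\psi\|\le1$, let $nh\le T$ and write $\Delta=\Delta_h(T,m)$. We replace $w_{k-1}$ by $u_{k-1}$ in (8). Their difference commutes with $p_k$ and $q_k$ and has norm at most $\Delta$ on $\mathcal E_m$, which contains $p_k\psi$ and $q_k\psi$. Expand $E_k$ in blocks and use $\sum_k\|p_k\psi\|^2\le n$ and $\sum_k\|q_k\psi\|^2\le m$. The sum in (8) changes by at most $\eta\Delta$, where
$$\eta=\|E'\|\,(T+2\sqrt{mT})+m\|E_{11}\| .$$
Since $\mathbb V$ and $\mathbb L$ are isometries, $E+E^*=(\mathbb V-\mathbb L)^*(\mathbb V-\mathbb L)$. We obtain
$$\Big|\,\|(U_{nh}-u_n)\psi\|^2-\sum_{k\le n}\|(\mathbb V-\mathbb L)_k\,u_{k-1}\psi\|^2\Big|\le2\eta\Delta.\tag{9}$$
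By Proposition 4,
$$(\mathbb V-\mathbb L)\Sigma^{-1}=R\Sigma^{-1}-\Sigma Y=\sqrt{h/2}\ \iota B+O(\delta+h).\tag{10}$$
Let $\sigma$ be the norm of this operator. By (1), the sum in (9) is at most $\sigma^2(m+T)$. Taking the supremum over $\psi$ and $n$ gives $\Delta^2\le\sigma^2(m+T)+2\eta\Delta$. Hence $\Delta\le\sigma\sqrt{m+T}+2\eta$, which implies (7). ∎

The constants do not depend on $\dim\mathcal H_0$, so a reference system may be included in $\mathcal H_0$. By purification, (6) then bounds the trace distance between the two evolved states of system and field, for any initial mixed state, in terms of its mean number of excitations.

Inequality (9) also identifies the leading term. For $\psi\in\mathcal H_0\otimes\Phi$, let $\nabla_s\psi\in\mathcal H_0\otimes\mathcal H'\otimes\Phi$ be obtained by fixing one time argument at $s$ and moving the corresponding factor $\mathcal H'$ next to $\mathcal H_0$. One has $\int_0^\infty\|\nabla_s\psi\|^2ds=\|N^{1/2}\psi\|^2$. Put $\hat\psi_s=\psi\oplus\nabla_s\psi\in\mathcal H_0\otimes\mathcal H\otimes\Phi$.

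**Theorem 10.** – *Let $\mathbb L(h)$ and $U$ be unitary, with $\delta=O(h)$. Then, for $\psi$ in the domain of $N^{1/2}$, $t>0$ and $n=[t/h]$,*
$$\lim_{h\to0}\ \frac1h\,\|(U_{nh}-u_n)P\psi\|^2=\frac12\int_0^t\|B\,U_s\hat\psi_s\|^2\,ds ,$$
*where $U_s$ acts on $\mathcal H_0\otimes\Phi$ and $B$ on $\mathcal H_0\otimes\mathcal H$.*

**Proof**

By (6), the square roots of both expressions are seminorms dominated by a constant times $\|(N+t)^{1/2}\psi\|$, uniformly in $h$. We may thus assume that $\|\psi\|=1$ and that $\psi$ has at most $m$ particles. With $m$ and $t$ fixed, $\eta=O(h)$ and $\Delta=O(\sqrt h)$. So (9), (10) and (1) give
$$\frac1h\|(U_{nh}-u_n)P\psi\|^2=\frac12\sum_{k\le n}\|B_k\,u_{k-1}\Sigma_kP\psi\|^2+O(\sqrt h).$$

Move the $k$-th atom into a separate factor $\mathcal H$ and leave its cell empty. This isometry intertwines $u_{k-1}$ with itself and sends $\Sigma_kP\psi$ to $\sqrt h\,p_kP\bar\psi_k$, where $\bar\psi_k$ is the mean of $\hat\psi$ over $I_k$. With $k(s)=[s/h]+1$, the last sum equals
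$$\int_0^{nh}\|B\,u_{[s/h]}\,p_{k(s)}P\,\bar\psi_{k(s)}\|^2\,ds .$$
The functions $s\mapsto\bar\psi_{k(s)}$ converge to $\hat\psi$ in $L^2([0,t])$. For each $s$, we have $p_{k(s)}P\to I$ strongly, and $u_{[s/h]}P\to U_s$ strongly by Corollary 8. Dominated convergence concludes. ∎

For $\psi=a\otimes\Omega$ the limit is $\frac12\int_0^t\sum_{i,j}\|W_jW_iU_s\psi\|^2ds$.

### IV.3 Optimality

We now show that the restrictions $m=o(1/h)$ and $T=o(1/h)$ come from the chain itself. A density matrix $\varrho$ on $\mathcal H_0$ is called *stationary* if $G\varrho+\varrho G^*+\sum_iW_i\varrho W_i^*=0$.

**Theorem 11.** – *Let $\mathcal H_0$ and $\mathcal H$ be finite dimensional, $U$ unitary and $T_0>0$. There exist $\gamma,h_0>0$ such that the following holds for $h\le h_0$, $T\ge T_0$, every $m$ and every $\mathbb L$.*

*i) If $Bq\ne0$, then $\Delta_h(T,m)\ge\gamma\min(1,\sqrt{hm})$.*

*ii) If $\mathrm{Tr}\,((\varrho\otimes p)B^*B)>0$ for some stationary $\varrho$, then $\Delta_h(T,0)\ge\gamma\min(1,\sqrt{hT})$.*

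**Proof**

In case i), put $\varrho=I/\dim\mathcal H_0$, $\omega=q/\dim\mathcal H'$ and $\tau=h$. In case ii), take the given $\varrho$ and put $\omega=p$ and $\tau=h^2$. In both cases $\alpha=\mathrm{Tr}\,((\varrho\otimes\omega)B^*B)>0$. Consider
$$\ell(\varrho')=\mathrm{Tr}_{\mathcal H}\big(C(\varrho'\otimes\omega)C^*\big).$$
This map is completely positive and does not increase the trace, so it is a contraction for the trace norm.

We claim that $\|\ell(\varrho)-\varrho\|_1\le c\tau$. In case i), this holds because $C_{01}=O(\sqrt h)$, $C_{11}=S+O(h)$, and the unitary $S$ commutes with $\varrho\otimes\omega$. In case ii), it follows from $C_{00}=I+hG+O(h^2)$, $C_{10}=\sqrt h\,(W+O(h))$ and stationarity. Hence $\|\ell^k(\varrho)-\varrho\|_1\le ck\tau$.

On $\mathcal H_0\otimes\mathrm{Ran}\,\omega$, Proposition 4 gives $R=\sqrt{\tau/2}\,(\iota B+O(\sqrt h))$. Since $C^*C+R^*R=I$,
$$\mathrm{Tr}\,\ell^k(\varrho)-\mathrm{Tr}\,\ell^{k+1}(\varrho)=\mathrm{Tr}\big((\ell^k(\varrho)\otimes\omega)R^*R\big)\ge\frac\tau2\,\big(\alpha-c\sqrt h-ck\tau\big).$$
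Choose $0<h_0\le t_1\le\min(1,T_0)$ with $c\sqrt{h_0}+ct_1\le\alpha/2$. Then, whenever $n\tau\le t_1$,
$$1-\mathrm{Tr}\,\ell^n(\varrho)\ge\alpha n\tau/4 .$$

By (4), the left-hand side is the expectation of $U_{nh}^*(I-P)U_{nh}$ in the state $\varrho\otimes\omega^{\otimes n}\otimes p\otimes p\otimes\cdots$. This state is supported by $\mathcal E_n$ in case i) and by $\mathcal E_0$ in case ii). Moreover $\|(U_{nh}-u_n)\psi\|\ge\|(I-P)U_{nh}\psi\|$, whatever $\mathbb L$ is. It remains to take $n=\min(m,[t_1/h])$ in case i) and $n=[\min(T/h,\,t_1/h^2)]$ in case ii). ∎

The condition $Bq\ne0$ holds for every equation with $S=I$ and $W\ne0$, since then $(B(0\oplus b))_{ii}=2W_ib_i$. When it fails, the restriction on $m$ can be removed.

**Theorem 12.** – *Let $U$ be unitary, with*
$$W_jS_{il}+S_{jl}W_i=0\qquad\text{for all } i,j,l\in\Lambda.\tag{11}$$
*Then for small $h$ the operator $\mathbb L=C(C^*C)^{-1/2}$ is unitary, and for all $n$*
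$$\big\|(U_{nh}-u_n)|_{\mathcal H_0\otimes T\Phi}\big\|\le c\sqrt{ht},\qquad t=nh .$$
*In finite dimension, (11) is also necessary for the existence of interactions such that $\sup_m\Delta_h(T,m)\to0$.*

**Proof**

Condition (11) says that $Bq=0$, so its necessity is Theorem 11 i).

If it holds, then $B\Sigma=\sqrt h\,B$, and Proposition 4 gives $\|R\|\le ch$. The same proposition shows that $C$ tends in norm to the unitary $I\oplus S$. So $C$ is invertible and $\mathbb L$ is unitary for small $h$. Now $E=I-(C^*C)^{1/2}$ satisfies $0\le E\le I-C^*C=R^*R$. By (8), the squared error on a unit vector is at most $2n\|R\|^2\le cnh^2$. ∎

### IV.4 Typical Hamiltonians

Let $\mathbb L=e^{-ihH}$, with $H=H(h)$ bounded and self-adjoint. Put $Z(h)=h\,\Sigma^{-1}H\Sigma^{-1}$ and $g(x)=(e^{-ix}-1)/x$. Since $\Sigma^2Z(h)=\Sigma\,(hH)\,\Sigma^{-1}$, we have
$$L(h)=Z(h)\,g\big(\Sigma^2Z(h)\big),\qquad\Sigma^2=q+hp.\tag{12}$$
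If $Z(h)\to Z$ in norm, then $L(h)\to Z\,g(qZ)$. This map is the transform of [Hol], studied in [Gou] and [BGL].

The Hamiltonians of [A-P] are
$$H=H_0\otimes I+I\otimes H_S+\begin{pmatrix}0&V^*/\sqrt h\\ V/\sqrt h&D/h\end{pmatrix},\tag{13}$$
with $V$ bounded and $H_0,H_S,D$ bounded and self-adjoint. For them we put
$$Z=\begin{pmatrix}H_0+\langle\Omega,H_S\Omega\rangle I&V^*\\ V&D\end{pmatrix},\qquad L=Z\,g(qZ).$$
In particular $W=g(D)V$ and $S=e^{-iD}$. This is the equation of [A-P], Theorem 19.

**Theorem 13.** – *For the Hamiltonian (13), the solution $U$ is unitary and, for all $h\le1$, $T$ and $m$,*
$$\Delta_h(T,m)\le c\sqrt{h(1+T)(m+T)} .$$
*If $\Omega$ is an eigenvector of $H_S$, then Theorem 10 applies and, for all $n$ and $\psi\in\mathcal H_0\otimes T\Phi$,*
$$\|(U_{nh}-u_n)\psi\|^2\le c\,h\,\langle\psi,(N_n+nh)\psi\rangle.\tag{14}$$
*Here $c$ depends only on an upper bound for the norms of $H_0,H_S,V,D$.*

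**Proof**

We have $Z(h)-Z=O(\sqrt h)$. The only terms of order $\sqrt h$ come from $qH_Sp$ and its adjoint, so $Z(h)-Z=O(h)$ if $\Omega$ is an eigenvector of $H_S$. As $g$ is entire, (12) gives $\delta=O(\sqrt h)$ in general and $\delta=O(h)$ in the second case. It also gives $L(h)=Z(h)g(qZ(h))+O(h)$, whence $\mathbb L_{11}=\exp(-iZ(h)_{11})+O(h)$. Since $Z(h)_{11}=D+O(h)$, we get $\delta_{11}=O(h)$ in all cases.

Unitarity of $\mathbb L$ implies $L(h)+L(h)^*+L(h)^*\Sigma^2L(h)=0$. In the limit this gives $G+G^*=-W^*W$ and $M=-W^*S$. As $S$ is unitary, so is $U$.

Now (14) follows from (6). The first bound follows from (7) when $hm\le1$, and from $\Delta_h\le2$ otherwise. ∎

If $\Omega$ is an eigenvector of $H_S$ and the hypotheses of both parts of Theorem 11 hold, we have therefore found the order of the error in all three parameters:
$$\Delta_h(T,m)\asymp\min\big(1,\sqrt{h(m+T)}\,\big),\qquad\text{uniformly for } h\le h_0,\ T\ge1,\ m\ge0 .$$

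Attal and Pautrat conjectured that the Hamiltonians (13) are the typical ones leading to a Langevin equation. Some normalization is unavoidable, since adding $2\pi/h$ to $H$ does not change $\mathbb L$. Once a branch of the logarithm is fixed, the conjecture holds in the following form.

**Theorem 14.** – *Let $J\ni0$ be a compact interval of length less than $2\pi$. Suppose that the spectrum of $hH(h)$ lies in $J$ for all small $h$, and let $T>0$. The following are equivalent.*

*i) $\Delta_h(T,1)\to0$ for some bounded $L$.*

*ii) $L(h)$ converges in norm.*

*iii) There are bounded operators $K,V,D$ such that, with $o(1)$ taken in norm,*
$$H(h)=\begin{pmatrix}K+o(1)&(V^*+o(1))/\sqrt h\\ (V+o(1))/\sqrt h&(D+o(1))/h\end{pmatrix}.$$

**Proof**

Theorem 5 shows that i) and ii) are equivalent. Condition iii) says that $Z(h)$ converges, and so implies ii) by (12).

Assume that $L(h)\to L$. Let $\mathcal A$ be the arc $\{e^{-ix}-1:x\in J\}$. As $J$ has length less than $2\pi$, there is a function $\lambda$, holomorphic near $\mathcal A$, with $\lambda(e^{-ix}-1)=x$ on $J$. Since $\lambda(0)=0$, the function $\mu(z)=\lambda(z)/z$ is also holomorphic there. We have $hH=\lambda(\mathbb L-I)$ and $\Sigma^2L(h)=\Sigma(\mathbb L-I)\Sigma^{-1}$, hence
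$$Z(h)=L(h)\,\mu\big(\Sigma^2L(h)\big).$$

The normal operators $\mathbb L-I$ have spectrum in $\mathcal A$ and converge in norm to $0\oplus(S-I)$. Their resolvents are uniformly bounded at each point outside $\mathcal A$, so the limit has spectrum in $\mathcal A$ too. The same is then true of $qL$, which is block triangular with diagonal $0$ and $S-I$. As $\Sigma^2L(h)\to qL$, continuity of the holomorphic functional calculus gives $Z(h)\to L\,\mu(qL)$. ∎

In finite dimension, every unitary family satisfying ii) has, for small $h$, a Hamiltonian obeying the spectral condition. It suffices to cut the unit circle outside the spectrum of $I\oplus S$.

### IV.5 Three examples

In each example we start from (13) with $H_0=0$, $H_S=0$, $D=0$ and $V=iW$.

*Von Neumann measurement.* Let the $W_j$ be orthogonal projections with sum $I$, as in [A-P], section IV.3, and let $a$ be a unit vector in the range of $W_j$. Each interaction turns $\Omega$ into $\cos(\sqrt h)\,\Omega+\sin(\sqrt h)\,X^j$. By (3), $U_t(a\otimes\Omega)=e^{-t/2}a\otimes\varepsilon(X^j\mathbf 1_{[0,t]})$. Hence, with $t=nh$,
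$$\|(U_t-u_n)(a\otimes\Omega)\|^2=2-2e^{-t/2}\big(\cos\sqrt h+\sqrt h\sin\sqrt h\big)^n=2-2e^{-ht/4+O(h^2t)} .$$
For fixed $t$ this is equivalent to $ht/2$, in agreement with Theorem 10. The approximation breaks down at times of order $1/h$.

*Spontaneous decay.* Take $\mathcal H_0=\mathcal H=\mathbb C^2$ and $W=\begin{pmatrix}0&1\\0&0\end{pmatrix}$. Then $S=I$ and $B=(0,\,2W)$. By Theorems 11 and 13, for fixed $T$,
$$\Delta_h(T,m)\asymp\min(1,\sqrt{hm}),\qquad m\ge1 .$$
Now keep $G$ and $W$, but take $S=\mathrm{diag}(1,-1)$ and $M=-W^*S$. The Lindblad generator is unchanged, while $WS+SW=0$. By Theorem 12 the new equation is an operator norm limit on the whole chain. The sign plays the role of the Jordan–Wigner factor of [HP2].

*The one-atom maser.* Let $\mathcal H_0=\ell^2(\mathbb N)$ and $\mathcal H=\mathbb C^2$, and let $W$ be the unbounded annihilation operator. The interactions conserve $W^*W+N$. On the subspace $\{W^*W+N\le m\}$ they agree with those of the model truncated to the first $m+1$ levels, for which $\|W\|=\sqrt m$. By Corollary 8, the Langevin evolution of the truncated model is, on this subspace, the strong limit of $u_{[t/h]}P$. It therefore does not depend on the truncation, and we denote it by $U_t$.

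By (3), the time dilation $s\mapsto ms$ carries the model with parameters $(W,h,t)$ to the one with parameters $(W/\sqrt m,\,mh,\,mt)$. For $m\ge1$ and $t=nh$, (14) thus gives
$$\|(U_t-u_n)\psi\|\le c\,m\sqrt{h(1+t)}$$
for all unit vectors of $\mathcal H_0\otimes T\Phi$ with at most $m$ quanta in total. The constant $c$ is absolute, and the case $mh>1$ is trivial. For this unbounded model the convergence is uniform up to $o(h^{-1/2})$ quanta.
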